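# Cooperative MSR codes with polynomial sub-packetization at every constant rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s=d-k+1$. The smallest known sub-packetization of $(h,d)$ cooperative MSR codes with general parameters is $(d-k+h)s^{\lceil n/2\rceil}$, due to Zhang, Li and Hu. We reduce it to $(d-k+h)\exp(O(\frac ds\log s))$, independently of $n$. For every fixed $s\ge4$ and every $h$, this is an exponential improvement, and it holds over fields of linear size. When $d-k=\Omega(n)$, we obtain explicit codes with polynomial sub-packetization over every finite field with at least $3n$ elements. For $h\le d-k<k$, the exponent is optimal up to a factor $O(\log s)$.

## 1. Introduction

Throughout, $k\ge1$, $h\ge1$ and $k<d\le n-h$. We write
$$\sigma=d-k,\qquad s=\sigma+1,\qquad m=\sigma+h .$$

An $(n,k,\ell)$ *MDS array code* over a field $F$ is a subspace of $(F^\ell)^n$ that projects bijectively onto any $k$ of its $n$ blocks, called nodes. The number $\ell$ is the *sub-packetization*.

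The code is an *$(h,d)$ cooperative MSR code* if $\ell=m\beta$ and any $h$ failed nodes can be repaired from any $d$ other nodes, called helpers, by the following linear procedure.

1. Each helper sends $\beta$ symbols to each failed node.
2. Each failed node sends $\beta$ symbols, computed from what it received in step 1, to each other failed node.

Each failed node must then recover its content. The total traffic is $h(d+h-1)\ell/m$, which equals the cut-set lower bound [7, 10].

### Previous results

| Reference | Sub-packetization $\ell$ | Remarks |
|---|---|---|
| Ye–Barg [10] | $(\sigma^{h-1}m)^{\binom nh}$ | |
| Zhang–Xu–Liu [11] | $m^{\binom nh-\lfloor n/m\rfloor(\binom mh-1)}$ | optimal access |
| Ye [9] | $ms^n$ | |
| Liu–Cai–Tang [5] | (odd part of $m$) $\cdot\,2^n$ | $s=2$ |
| Zhang–Li–Hu [13] | $ms^{\lceil n/2\rceil}$ | field size $q\ge sn+1$ |
| Zhang–Zhang [12] | $m$ | $d\ge2k-1-h$, so $n\ge 2k-1$ |

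To our knowledge, [13] is the best result for general parameters with $h\ge2$; see also the September 2026 comparison in [11, Table I]. In particular, the known codes of any fixed rate above $1/2$ have sub-packetization at least exponential in $n$.

Much smaller values are known for a single failure. Li, Wang, Hu and Ye [4] achieve $s^{\lceil n/(s+1)\rceil}$. Duursma and Wang [2] proposed codes whose sub-packetization is independent of $n$ and polynomial in $s$ when $d/s$ is bounded. They verified small cases, and existence for $d\le4s$ was recently proved in [8].

### New results

Each of the following theorems holds for every $h\le n-d$ and gives $\ell=m\beta$. The value to beat is $\beta=s^{\lceil n/2\rceil}$.

**Theorem A.** Let $\sigma\ge2$ and $t=\lceil (d-1)/(\sigma-1)\rceil$. Over every $\mathbb F_q$ with $q\ge n+\sigma t$ there is an explicit $(h,d)$ cooperative MSR code with
$$\beta=t\binom{\sigma t-1}{t-1}.$$
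In particular, $q\ge3n$ always suffices.

**Theorem B.** Let $\sigma\ge1$, $t=\lceil (d+1)/s\rceil$ and $\nu=\sigma t2^\sigma$, and put
$$\beta_0=t\binom{st-1}{t-1}.$$

1. Over every $\mathbb F_q$ with $q>\nu\binom nk$ there is an $(h,d)$ cooperative MSR code with $\beta=\beta_0$.
2. Over every $\mathbb F_q$ with $q\ge n$ there is an explicit one with $\beta=\nu\beta_0$.

**Theorem C.** Let $d=k+1$. Over every $\mathbb F_q$ with $q\ge n$ there is an explicit $(h,d)$ cooperative MSR code with $\beta=2^{\lfloor k/2\rfloor+1}$.

These theorems improve on [13] in three ways.

**Polynomial size at constant rate.** Suppose $d-k\ge\delta n$ for a fixed $\delta>0$. For large $n$, Theorem A has $t\le\lfloor1/\delta\rfloor+1$, so
$$\ell=O_\delta(n^{1+1/\delta})\qquad\text{with}\qquad q=O(n).$$
In this regime [13] has $\ell=\exp(\Theta(n\log n))$ and $q=\Omega(n^2)$.

**An exponential improvement for every fixed $s\ge4$.** Put $\kappa_s=s/\sigma^{\sigma/s}$. The binomial theorem gives $\binom{st}{t}\sigma^{\sigma t}\le s^{st}$, that is, $\binom{st}t\le\kappa_s^{st}$. Since $st\le d+s$, Theorem B(2) gives
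$$\beta=O_s(d^2\kappa_s^{\,d})\qquad\text{for every } q\ge n .$$
We have $\kappa_s^s=s(1+1/\sigma)^\sigma<es$. Hence $\kappa_s<\sqrt s$ for all $s\ge4$, and $\kappa_s\to1$ as $s\to\infty$. For example, the base of the exponential drops from $2$ to $1.755$ at $s=4$, and from $3.162$ to $1.384$ at $s=10$.

**Small $s$.** For $s=2$ and $h\ge2$, Theorem C gains a factor $2^{\lceil n/2\rceil-\lfloor k/2\rfloor-1}\ge2$ for all parameters. For $s=3$ we have $\kappa_3<1.89$, so Theorem B gains an exponential factor when $d\le0.86n$.

Here are some values of $\beta$, all outside the range of [12].

| $(n,k,d,h)$ | [13] | Theorem A | Theorem B(1), larger field |
|---|---|---|---|
| $(13,8,11,2)$ | $16384$ | $5005$ | $165$ |
| $(20,12,18,2)$ | $7^{10}\approx2.8\cdot10^8$ | $7084$ | $570$ |
| $(40,28,37,3)$ | $10^{20}$ | $678755$ | $36556$ |

We also adapt the single-failure lower bound of Alrabiah and Guruswami [1].

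**Proposition D.** Every $(h,d)$ cooperative MSR code satisfies
$$\ln\ell\ge\frac{h\sigma}{2m^2}\left\lfloor\frac{k-1}{h}\right\rfloor .$$

For $h\le\sigma<k$, this bound is at least $(k-1)/(16\sigma)$. In the same range, Theorem B(1) has $t\le3k/s$ and $\ell\le2st(es)^t$. So the least sub-packetization over all finite fields satisfies
$$\Omega(k/s)\le\ln\ell_{\min}\le O\big((k/s)\log s\big).$$

**Limitations.** For $s=3$ with $d/n$ close to $1$, we do not improve [13]. For $s=2$ with $n-k$ fixed, our gain is a constant factor. The codes of [12] remain smaller in their low-rate range. Each of our codes is built for one value of $h$, and we do not claim optimal access.

### Method and credit

The codes of [9, 13] consist of $m$ copies of one MSR code. Ours consist of one large code and $h$ copies of a smaller code, linked by a commutation identity.

The split into $\sigma$ shared units and $h$ private units also appears in the Type-I building block of [11], which repairs one fixed failure set. The commutation identity lets a single such split serve every failure set.

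The use of symmetric or exterior powers, with contractions as helper messages, comes from product-matrix codes [6], determinant codes [3] and Duursma–Wang [2]. Lemma 3 below is the data-recovery argument of [2]; see also [8].

## 2. A two-layer construction

Fix distinct $\lambda_1,\dots,\lambda_n\in F$. For a vector space $V$, let $V[z]_{<d}=F[z]_{<d}\otimes V$ be the space of $V$-valued polynomials of degree less than $d$. Linear maps on $V$ act on such polynomials coefficientwise.

For a $k$-subset $K\subseteq\{1,\dots,n\}$, put
$$\pi_K(z)=\prod_{i\in K}(z-\lambda_i),\qquad U_K=\pi_K\cdot F[z]_{<\sigma}.$$
The elements of $V[z]_{<d}$ that vanish at all $\lambda_i$ with $i\in K$ form the space $U_K\otimes V$.

**Definition.** A *check* on $V$ is a linear map $L:V[z]_{<d}\to V'$, with $\dim V'=\sigma\dim V$, that is injective on $U_K\otimes V$ for every $K$.

If $L$ is a check, then
$$\{(P(\lambda_1),\dots,P(\lambda_n)):P\in\ker L\}$$
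is an $(n,k,\dim V)$ MDS array code. Indeed, $\dim\ker L\ge(d-\sigma)\dim V=k\dim V$, and evaluation at any $k$ of the points is injective on $\ker L$.

**Lemma 1.** Let $\dim Q=\beta$ and $\dim N=\sigma\beta$. Let $L_N$ be a check on $N$, and let $L_Q:Q[z]_{<d}\to Q'$ be a check on $Q$. Suppose there are linear maps $\phi_1,\dots,\phi_n:N\to Q$ and an injective linear map $B:N\to Q'$ such that
$$L_Q(\phi_iP)=B\big(P(\lambda_i)\big)\qquad\text{for all }P\in\ker L_N\text{ and all }i. \tag{1}$$
Then for every $h\le n-d$ there is an $(h,d)$ cooperative MSR code with $\ell=m\beta$.

*Proof.* A codeword is given by $P\in\ker L_N$ and $G_1,\dots,G_h\in\ker L_Q$. Node $j$ stores
$$\big(P(\lambda_j),\,G_1(\lambda_j),\dots,G_h(\lambda_j)\big)\in N\oplus Q^h .$$
This is a direct sum of MDS array codes. It is therefore MDS, with $\ell=(\sigma+h)\beta$.

Let $i_1<\dots<i_h$ be the failed nodes, and put
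$$E_a=\phi_{i_a}P+G_a\in Q[z]_{<d}\qquad(1\le a\le h).$$

*Step 1.* Helper $j$ sends $E_a(\lambda_j)$ to node $i_a$. This message has $\beta$ symbols and is a linear function of the helper's content. Node $i_a$ interpolates $E_a$ from its $d$ values. By (1) and $L_QG_a=0$,
$$L_QE_a=B\big(P(\lambda_{i_a})\big).$$
Since $B$ is injective, node $i_a$ learns $P(\lambda_{i_a})$.

*Step 2.* For $b\ne a$, node $i_b$ sends the $\beta$ symbols $E_b(\lambda_{i_a})$ to node $i_a$. That node now knows $E_b(\lambda_{i_a})$ for every $b$, including $b=a$. It computes
$$G_b(\lambda_{i_a})=E_b(\lambda_{i_a})-\phi_{i_b}P(\lambda_{i_a})\qquad(1\le b\le h).\qquad\blacksquare$$

The proof also allows different failed nodes to use different helper sets.

## 3. Symmetric polynomials: proof of Theorem A

Let $F=\mathbb F_q$ and
$$t=\lceil(d-1)/(\sigma-1)\rceil,\qquad T=\sigma t,\qquad D=T-t+1 .$$
Then $D\ge d$ and $2\le t\le d-1$. Since $t\le(d+\sigma-3)/(\sigma-1)$,
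$$T\le\frac{\sigma(d+\sigma-3)}{\sigma-1}=2d-2-\frac{(\sigma-2)(k-1)}{\sigma-1}\le2d-2 .$$
So $q\ge3n$ implies the hypothesis $q\ge n+T$.

### 3.1 The constants

We choose points $(\xi_c,\mu_c)\in F^2$ for $1\le c\le T$, the points $\lambda_i$, and a scalar $\epsilon$ with the following properties.

- **(P1)** The $\xi_c$ are distinct, and $\mu_1,\dots,\mu_T,\lambda_1,\dots,\lambda_n$ are distinct.
- **(P2)** No nonzero $R(x,z)$ with $\deg_xR<t$ and $\deg_zR<\sigma$ vanishes at all the $(\xi_c,\mu_c)$.
- **(P3)** $\epsilon\notin\{1,0,-1,\dots,-t\}$.

A greedy procedure finds them in polynomial time. The polynomials in (P2), together with $0$, form a space of dimension $T$. So after $c<T$ points have been chosen, some nonzero $R$ in this space vanishes at all of them.

Each coordinate still has $q-c>n\ge\max(t,\sigma)$ unused values. The polynomial $R$ cannot vanish on a whole $t\times\sigma$ grid of unused values. Take a grid point where $R\ne0$ as the next point. Each step lowers the dimension of the vanishing subspace by one, which gives (P2).

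Finally, choose the $\lambda_i$ outside $\{\mu_c\}$. An admissible $\epsilon$ exists because $t+2<q$.

### 3.2 The checks

Let $S_p$ be the space of symmetric polynomials in $y_1,\dots,y_p$ of degree less than $D$ in each variable. The monomial symmetric polynomials form a basis, so $\dim S_p=\binom{D+p-1}{p}$. Put
$$V_p=F[x]_{<t}\otimes S_p,\qquad N=V_t,\qquad Q=V_{t-1}.$$
Then $\dim Q=t\binom{T-1}{t-1}=\beta$ and $\dim N=t\binom Tt=\sigma\beta$.

An element of $V_p[z]_{<d}$ is a polynomial $P(x,z;y_1,\dots,y_p)$. Let $\tau_j$ exchange the variables $z$ and $y_j$. Define $L_p:V_p[z]_{<d}\to (S_p)^T$ by evaluating $(\epsilon+\tau_1+\dots+\tau_p)P$ at the points $(x,z)=(\xi_c,\mu_c)$:
$$(L_pP)_c=\epsilon P(\xi_c,\mu_c;y_1,\dots,y_p)+\sum_{j=1}^pP(\xi_c,y_j;\,y_1,\dots,y_{j-1},\mu_c,y_{j+1},\dots,y_p). \tag{2}$$
The right side is symmetric in the $y_j$. It has degree less than $D$ in each of them, because $d\le D$. The target space has dimension $T\dim S_p=\sigma\dim V_p$.

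**Lemma 2.** For $p\le t$, the map $L_p$ is a check on $V_p$.

*Proof.* Suppose $0\ne P\in U_K\otimes V_p$ and $L_pP=0$. Let $U=F[z]_{<D}$, and choose a complement $U'$ of $U_K$ in $U$. Using one copy of $U$ for each $y_j$, regard $P$ as an element of
$$F[x]_{<t}\otimes U_K\otimes U^{\otimes p}.$$

For $I\subseteq\{1,\dots,p\}$, let $\Pi_I$ project the $y_j$-factor onto $U_K$ for $j\in I$ and onto $U'$ for $j\notin I$. It leaves the $x$- and $z$-factors alone. Put $P_I=\Pi_IP$, so that $P=\sum_IP_I$. Choose an inclusion-minimal $I$ with $P_I\ne0$.

The $z$-factor of every $P_{I'}$ lies in $U_K$. Hence $\tau_jP_{I'}$ lies in the image of $\Pi_{I'\cup\{j\}}$. It follows that $\Pi_I\tau_jP=0$ for $j\notin I$. For $j\in I$, minimality gives
$$\Pi_I\tau_jP=\tau_j(P_I+P_{I\setminus\{j\}})=\tau_jP_I .$$
Writing $J=\sum_{j\in I}\tau_j$, we obtain
$$Y:=\Pi_I(\epsilon+\tau_1+\dots+\tau_p)P=(\epsilon+J)P_I .$$

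The projection $\Pi_I$ commutes with substituting values for $x$ and $z$. Since $L_pP=0$, the first expression shows that $Y$ vanishes at every $(\xi_c,\mu_c)$.

The second expression shows that the $z$-factor of $Y$ lies in $U_K$. Thus $Y=\pi_K(z)R(x,z;y)$ with $\deg_xR<t$ and $\deg_zR<\sigma$. By (P1), $\pi_K(\mu_c)\ne0$. Applying (P2) to the coefficient of each $y$-monomial in $R$ gives $R=0$. Therefore
$$JP_I=-\epsilon P_I .$$

The polynomial $P_I$ is symmetric in $\{y_j:j\in I\}$. The identity and the $\tau_j$ with $j\in I$ are left coset representatives for the symmetric group of these variables in the symmetric group of $\{z\}\cup\{y_j:j\in I\}$. So $(1+J)P_I=(1-\epsilon)P_I$ is invariant under the larger group.

Since $\epsilon\ne1$, the polynomial $P_I$ is itself invariant, and $JP_I=|I|\,P_I$. Hence $(\epsilon+|I|)P_I=0$, which contradicts (P3). ∎

### 3.3 Repair

Define $\phi_i:N\to Q$ by the substitution $y_t=\lambda_i$. Define $B:N\to (S_{t-1})^T$ by
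$$(Bf)_c=-f(\xi_c;\,y_1,\dots,y_{t-1},\mu_c).$$

**Lemma 3.** The map $B$ is injective.

*Proof.* Let $Bf=0$, and let $c_1,\dots,c_t$ be distinct. By symmetry, $f(x;\mu_{c_1},\dots,\mu_{c_t})$ vanishes at $x=\xi_{c_1},\dots,\xi_{c_t}$. It has degree less than $t$, so it is zero.

We show by downward induction on $j$ that
$$f(x;\mu_{c_1},\dots,\mu_{c_j},y_{j+1},\dots,y_t)=0\qquad\text{for all distinct }c_1,\dots,c_j .$$
The case $j=t$ was just proved. Assume the claim for some $j\ge1$, and fix distinct $c_1,\dots,c_{j-1}$. The resulting polynomial has degree less than $D$ in $y_j$ and vanishes at $T-j+1\ge D$ values of $y_j$. So it is zero. The case $j=0$ says that $f=0$. ∎

Now let $P\in\ker L_t$, and substitute $y_t=\lambda_i$ in (2) with $p=t$. The $\epsilon$-term and the terms with $j<t$ add up to $(L_{t-1}\phi_iP)_c$. The term $j=t$ becomes
$$P(\xi_c,\lambda_i;\,y_1,\dots,y_{t-1},\mu_c)=-\big(B(P(\lambda_i))\big)_c .$$
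The total is zero, which is exactly (1). Lemma 1 now proves Theorem A. ∎

## 4. Exterior powers: proof of Theorem B

In this section,
$$t=\lceil(d+1)/s\rceil\ge2,\qquad D=st-1\ge d,\qquad T=\sigma t=D-t+1 .$$
The field $F$ and the scalar $\epsilon\in F$ are chosen at the end. Put $U=F[z]_{<D}$ and
$$V_p=(\Lambda^pU)^t,\qquad N=V_t,\qquad Q=V_{t-1}.$$
Then $\dim Q=\beta_0$ and $\dim N/\dim Q=(D-t+1)/t=\sigma$. We identify $(\Lambda^pU)^T$ with $V_p^\sigma$ by cutting a $T$-tuple into $\sigma$ blocks of length $t$.

For a functional $\theta$ on $U$, let $\iota_\theta$ denote contraction with $\theta$. We use the standard identities
$$\iota_\theta(u\wedge\omega)=\theta(u)\,\omega-u\wedge\iota_\theta\omega,\qquad\iota_\theta\iota_{\theta'}=-\iota_{\theta'}\iota_\theta . \tag{3}$$
Write $u_e$ for the coefficient of $z^e$ in $u$, and $\iota_e$ for contraction with the functional $u\mapsto u_e$. Wedge products and contractions act on tuples componentwise.

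Define $B_p:V_p\to(\Lambda^{p-1}U)^T$ by
$$(B_pf)_c=\sum_{a=0}^{t-1}\iota_{a+c}f_a\qquad(0\le c<T).$$
The largest index used is $t+T-2=D-1$. For $p\in\{t-1,t\}$, define $L_p:V_p[z]_{<d}\to V_p^\sigma$ by
$$L_p(u\otimes f)=\epsilon\,(u_kf,\dots,u_{d-1}f)-u\wedge B_pf .$$

### 4.1 Repair

Let $\phi_i$ be contraction with the functional $u\mapsto u(\lambda_i)$. By (3),
$$\phi_i(u\wedge B_tf)=u(\lambda_i)B_tf+u\wedge B_{t-1}\phi_if .$$
Hence
$$\phi_iL_t(P)=L_{t-1}(\phi_iP)-B_t\big(P(\lambda_i)\big).$$
This proves (1) with $B=B_t$.

**Lemma 4.** The map $B_t:N\to Q^\sigma$ is bijective.

*Proof.* The dimensions agree, so it suffices to show that the transpose is injective. Identify $U^*$ with $F[y]_{<D}$ by sending the functional $u\mapsto u_e$ to $y^e$. The transpose of $\iota_e$ is then left wedge multiplication by $y^e$. So the transpose of $B_t$ is
$$(g_c)_{0\le c<T}\longmapsto\Big(\sum_cy^{a+c}\wedge g_c\Big)_{0\le a<t},\qquad g_c\in\Lambda^{t-1}U^* .$$

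Embed $\Lambda^pU^*$ in $F[y_1,\dots,y_p]$ by $v_1\wedge\dots\wedge v_p\mapsto\det(v_j(y_i))$. This is injective in every characteristic, because distinct basis wedges involve disjoint nonempty sets of monomials.

Suppose $(g_c)$ is in the kernel of the transpose, and put $g(x;\cdot)=\sum_cx^cg_c(\cdot)$. Laplace expansion gives
$$\sum_{i=1}^t(-1)^{i-1}y_i^a\;g(y_i;\,y_1,\dots,\widehat{y_i},\dots,y_t)=0\qquad(0\le a<t).$$
The Vandermonde matrix $(y_i^a)$ is invertible over $F(y_1,\dots,y_t)$. Hence $g(y_1;y_2,\dots,y_t)=0$, and every $g_c$ is zero. ∎

### 4.2 The MDS property

**Lemma 5.** For each $K$ there are monic polynomials $\chi_{K,0},\dots,\chi_{K,\sigma}$, not depending on $p$ or $\epsilon$, with the following properties.

- The degree of $\chi_{K,a}$ is $T\binom\sigma a$.
- Their coefficients lie in the subfield generated by the $\lambda_i$.
- If $\epsilon$ is a root of none of them, then $L_p$ is injective on $U_K\otimes V_p$.

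*Proof.* Since $\pi_K$ is monic of degree $k$, the map $u\mapsto(u_k,\dots,u_{d-1})$ is an isomorphism $U_K\to F^\sigma$. Let $b_1,\dots,b_\sigma\in U_K$ correspond to the standard basis. This identifies $U_K\otimes V_p$ with $V_p^\sigma=(\Lambda^pU)^T$. The restriction of $L_p$ becomes $\epsilon\cdot\mathrm{id}-M$, where
$$M(f^{(1)},\dots,f^{(\sigma)})=\sum_{v=1}^\sigma b_v\wedge B_pf^{(v)} .$$
Thus $M$ is a $T\times T$ matrix whose entries are operators $\omega\mapsto b_v\wedge\iota_e\omega$. The indices $v$ and $e$ in each entry do not depend on $p$.

Filter $\Lambda^pU$ by the subspaces
$$\Phi^a=\Lambda^aU_K\wedge\Lambda^{p-a}U\qquad(0\le a\le\min(p,\sigma)),$$
with $\Phi^a=0$ for larger $a$. The quotients are
$$\Phi^a/\Phi^{a+1}\cong\Lambda^aU_K\otimes\Lambda^{p-a}(U/U_K).$$
For $\omega\in\Lambda^aU_K$ and $\eta\in\Lambda^{p-a}U$,
$$b_v\wedge\iota_e(\omega\wedge\eta)=(b_v\wedge\iota_e\omega)\wedge\eta+(-1)^a\,b_v\wedge\omega\wedge\iota_e\eta .$$
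Here $b_v\wedge\iota_e\omega\in\Lambda^aU_K$, and the last term lies in $\Phi^{a+1}$.

So $M$ preserves the filtration by the spaces $(\Phi^a)^T$. On the $a$-th quotient it acts as $M_a\otimes\mathrm{id}$, where $M_a$ is the same matrix of operators acting on $(\Lambda^aU_K)^T$. Every eigenvalue of $M$ is therefore an eigenvalue of some $M_a$.

Take $\chi_{K,a}$ to be the characteristic polynomial of $M_a$. The $b_v$ have coefficients in the subfield generated by the $\lambda_i$, so $\chi_{K,a}$ does too. ∎

For each $K$, the degrees of the $\chi_{K,a}$ add up to $T2^\sigma=\nu$, and each degree is less than $\nu$.

*Part 1.* Take $F=\mathbb F_q$ and any distinct $\lambda_i$. At most $\nu\binom nk<q$ values of $\epsilon$ are roots of some $\chi_{K,a}$. For any other value, $L_t$ and $L_{t-1}$ are checks, and Lemma 1 applies.

*Part 2.* Take $F=\mathbb F_{q^\nu}$, distinct $\lambda_i\in\mathbb F_q$, and any $\epsilon$ of degree $\nu$ over $\mathbb F_q$. Then $\epsilon$ is a root of no $\chi_{K,a}$. Lemma 1 gives an $F$-linear code with $\beta=\beta_0$. Writing each symbol as $\nu$ symbols of $\mathbb F_q$ gives an $\mathbb F_q$-linear code and repair scheme with $\beta=\nu\beta_0$. ∎

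## 5. The case $d=k+1$: proof of Theorem C

Here $\sigma=1$ and $U_K$ is spanned by $\pi_K$. We use the standard spin representation of a Clifford algebra.

Let $F=\mathbb F_{q^2}$. Choose distinct $\lambda_i\in\mathbb F_q$ and an element $\theta\in F\setminus\mathbb F_q$. Put $g=\lfloor k/2\rfloor+1$, so that $2g\ge k+1$.

On $W=F^g\oplus F^g$, take the quadratic form $\psi(a,b)=a\cdot b$. Its polar form
$$\langle(a,b),(a',b')\rangle=a\cdot b'+a'\cdot b$$
is nondegenerate. Let $W$ act on $\Lambda(F^g)$ by $\gamma(a,b)f=a\wedge f+\iota_bf$. Wedging twice with $a$ gives zero, and so does contracting twice with $b$. Together with (3), this yields
$$\gamma(w)^2=\psi(w)\,\mathrm{id},\qquad\gamma(w)\gamma(w')+\gamma(w')\gamma(w)=\langle w,w'\rangle\,\mathrm{id}. \tag{4}$$
Let $N$ and $Q$ be the even and odd parts of $\Lambda(F^g)$. Each has dimension $2^{g-1}$, and every $\gamma(w)$ maps each into the other.

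Define an injective linear map $\rho:F[z]_{<d}\to W$ as follows. Write $u_k,u_{k-1},\dots,u_0$ in the first $k+1$ coordinates of $(a_1,\dots,a_g,b_1,\dots,b_g)$, put zero in any remaining coordinate, and then add $\theta u_k$ to $b_1$.

Since $\pi_K$ is monic with coefficients in $\mathbb F_q$, we have $\psi(\rho\pi_K)\in\theta+\mathbb F_q$. This value is nonzero, so $\gamma(\rho\pi_K)$ is invertible by (4). Hence
$$L(u\otimes f)=\gamma(\rho u)f$$
defines a check on $N$ with target $Q$, and a check on $Q$ with target $Q'=N$.

Since $\rho$ is injective and the polar form is nondegenerate, there are $w_i\in W$ with $\langle w_i,\rho u\rangle=u(\lambda_i)$ for all $u$. Put $\phi_i=\gamma(w_i)$. By (4),
$$L(\phi_iP)+\gamma(w_i)L(P)=P(\lambda_i).$$
So (1) holds with $B=\mathrm{id}_N$. Lemma 1 gives $\beta=2^{g-1}$ over $\mathbb F_{q^2}$, and therefore $\beta=2^g$ over $\mathbb F_q$. ∎

## 6. Proof of Proposition D

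We follow the dimension-counting method of [1].

**Normalization.** Delete nodes so that $n=d+h=k+m$. The dual code is MDS, so its codewords are freely parametrized by their first $m$ blocks $v_1,\dots,v_m$, written as row vectors. The block at a node $j>m$ is $\sum_ev_eA_{j,e}$, and the MDS property makes every $A_{j,e}$ invertible.

By changing bases in the first $m$ nodes, we may assume $A_{m+1,e}=I$ for all $e$. By then changing bases in the last $k-1$ nodes, we may assume $A_{j,1}=I$ for all $j>m$. Among these last $k-1$ nodes, choose $b=\lfloor(k-1)/h\rfloor$ disjoint $h$-sets $\mathcal F_1,\dots,\mathcal F_b$.

**Invariant subspaces.** The repair of $\mathcal F_a$ expresses its $h\ell$ symbols through $h\beta$ symbols from each other node. This gives an $h\ell$-dimensional space $R$ of dual codewords. It projects bijectively onto the blocks in $\mathcal F_a$, and its projection at any other node has dimension at most $h\beta$.

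Since $h\ell=m\cdot h\beta$, the space $R$ is the direct sum of its projections at the first $m$ nodes, each of dimension $h\beta$. Its projection at node $m+1$ is the sum of these subspaces of $F^\ell$. So they all equal one subspace $S_a$.

For $j>m$ outside $\mathcal F_a$, the projection $\sum_eS_aA_{j,e}$ contains $S_a$, and hence equals it. Thus $S_a$ is invariant under all these $A_{j,e}$. Moreover, the map
$$\Psi_a:S_a^m\to(F^\ell)^h,\qquad(v_e)_e\mapsto\Big(\sum_ev_eA_{j,e}\Big)_{j\in\mathcal F_a}$$
is bijective.

**Dimension count.** Let $\mathcal I_a$ be the algebra of $\ell\times\ell$ matrices preserving each of $S_1,\dots,S_a$. Then $\mathcal I_{a-1}$ contains $A_{j,e}$ for all $j\in\mathcal F_a$.

Let $\mathcal X\subseteq\operatorname{Hom}(S_a,F^\ell)$ be the space of restrictions of elements of $\mathcal I_{a-1}$ to $S_a$. Let $\mathcal Y\subseteq\mathcal X$ consist of those with image in $S_a$. Then
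$$\dim\mathcal I_{a-1}-\dim\mathcal I_a=\dim\mathcal X-\dim\mathcal Y .$$

Consider the linear maps
$$\mathcal I_{a-1}^{\,h}\to\mathcal X^m,\qquad(X_j)_{j\in\mathcal F_a}\mapsto\Big(\big(\textstyle\sum_jA_{j,e}X_j\big)\big|_{S_a}\Big)_e ,$$
$$\mathcal Y^m\to\mathcal X^h,\qquad(Y_e)_e\mapsto\Big(\textstyle\sum_eY_eA_{j,e}\Big)_{j\in\mathcal F_a}.$$
An element of the first kernel satisfies $\sum_j\Psi_a(v)_jX_j=0$ for all $v\in S_a^m$. It is zero because $\Psi_a$ is surjective. An element of the second kernel satisfies $\Psi_a(vY_1,\dots,vY_m)=0$ for all $v\in S_a$. It is zero because $\Psi_a$ is injective.

Hence $\dim\mathcal X\ge\frac hm\dim\mathcal I_{a-1}$ and $\dim\mathcal Y\le\frac hm\dim\mathcal X$. Therefore
$$\dim\mathcal I_a\le\Big(1-\frac{h\sigma}{m^2}\Big)\dim\mathcal I_{a-1}.$$
Since $\dim\mathcal I_0=\ell^2$ and $\mathcal I_b$ contains the identity, we get $1\le\ell^2\exp(-bh\sigma/m^2)$. ∎
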